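\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb, latexsym}

\DeclareMathOperator{\dom}{dom}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{thm}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{A Minimal Pair of Generic Degrees from a Single Real}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hirschfeldt's theorem that the nonuniform and
uniform generic degrees have minimal pairs. It uses no priority
argument. Each half of the pair is defined by one inequality from a
computable approximation to a real that is neither left-c.e.\ nor
right-c.e.
\end{abstract}

\maketitle

An algorithm computes a set generically if it answers almost every
membership question and never answers wrongly. This idea is due to
Kapovich, Myasnikov, Schupp, and Shpilrain~\cite{KMSS}, and its degree
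theory goes back to Jockusch and Schupp~\cite{JocSch}. (For more recent
work, see Royer~\cite{Royer}.) The \emph{density} of $A \subseteq
\omega$ is $\lim_n |A \cap [0,n)|/n$, when this limit exists. A set of
density $1$ meets every set of positive density, and the intersection
of two sets of density $1$ has density $1$.

\begin{defn}
A partial function is a \emph{generic description} of $A$ if its domain
has density $1$ and it agrees with the characteristic function of $A$
on that domain. If some generic description of $A$ is partial
computable, then $A$ is \emph{generically computable}.
\end{defn}

Partial functions, which we identify with their graphs, serve as
oracles by way of enumeration operators. An \emph{enumeration operator}
$W$ is a c.e.\ set of pairs $(F,x)$, where $F$ is a finite set, and
$W^f$ consists of those $x$ such that $(F,x) \in W$ for some $F
\subseteq f$. In particular, $f \subseteq g$ implies $W^f \subseteq
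W^g$.

\begin{defn}
A set $A$ is \emph{nonuniformly generically reducible} to $B$ if for
each generic description $f$ of $B$, some enumeration operator $W$
makes $W^f$ a generic description of $A$. If one $W$ works for all such
$f$, then $A$ is \emph{uniformly generically reducible} to $B$.
\end{defn}

In both of the resulting degree structures, the generically computable
sets make up the least degree. So the degrees of two sets form a
\emph{minimal pair} when neither set is generically computable, but
every set reducible to both of them is. A uniform reduction is also a
nonuniform one, so sets that give a minimal pair of nonuniform degrees
also give a minimal pair of uniform degrees.

Jockusch and Schupp~\cite{JocSch} and Igusa~\cite{Igusa} asked whether
such pairs exist. The following result shows that they cannot be found
by treating the two sets as ordinary Turing oracles.

\begin{thm}[Igusa~\cite{Igusa}]
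\label{igthm}
For any noncomputable $X$ and $Y$, some set that is not generically
computable has both a partial $X$-computable and a partial
$Y$-computable generic description.
\end{thm}

Hirschfeldt~\cite{Hirschfeldt} showed that minimal pairs exist
nonetheless. His proof, the only earlier one we know of, is a finite
injury construction, in which numbers are put into and taken out of two
sets, subject to restraints, so as to preserve enumerations on one side
or the other. We replace this construction by an explicit definition.

Several of the ingredients have been used before. From Hirschfeldt's
proof we keep the use of descriptions that take only the value $1$, and
the aim of fitting a c.e.\ set between the intersection and the union
of two enumerations. The way we reach that aim comes from the
enumeration degrees. The left cut of a real is semirecursive in the
sense of Jockusch~\cite{Jockusch}, and Arslanov, Cooper, and
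Kalimullin~\cite{ACK} showed that a semirecursive set and its
complement give a minimal pair of enumeration degrees if neither is
c.e.\ (see also Kalimullin~\cite{Kalimullin}). Our proof
of~\eqref{between} below is a version of that argument. Reals that are
not left-c.e., or not right-c.e., were used as oracles to enumerate
density-$1$ sets with no c.e.\ subsets of density $1$ by
Igusa~\cite{Igusa} and by Cholak and Igusa~\cite{ChoIgu}. Spreading a
computable approximation over $\omega$ according to divisibility by
powers of $2$ is a device of Jockusch and Schupp~\cite{JocSch}. What we
add is the definition~\eqref{sets}, which turns the two cuts of one
real into a minimal pair of generic degrees. The proof does not rely on
any of the results just mentioned.

We first prove the theorem, and then comment on the sets obtained and
their relation to Theorem~\ref{igthm}.

\begin{thm}[Hirschfeldt~\cite{Hirschfeldt}]
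\label{main}
There are sets $X_0$ and $X_1$ whose nonuniform generic degrees form a
minimal pair. Their uniform generic degrees therefore do so as well.
\end{thm}

\begin{proof}
A real is \emph{left-c.e.}\ if it is the supremum of a nonempty c.e.\
set of rationals, and \emph{right-c.e.}\ if it is the infimum of one.
Fix a computable sequence of rationals $q_0,q_1,\ldots$ converging to a
real $\alpha$ that is neither left-c.e.\ nor right-c.e. (Such sequences
are well known to exist, and we give one at the end of the proof.)

For $n>0$, let $\varepsilon_n$ be the reciprocal of the largest power
of $2$ dividing $n$, and let $\varepsilon_0=0$. Thus $\varepsilon_n
\leq 2^{-k}$ if and only if $2^k \mid n$. Put $a_n=q_n-\varepsilon_n$
and $b_n=q_n+\varepsilon_n$, and define
\begin{equation}
\label{sets}
X_0=\{n : a_n<\alpha\} \qquad \text{and} \qquad X_1=\{n : \alpha<b_n\}.
\end{equation}
Think of $(a_n,b_n)$ as a guess at the location of $\alpha$. The
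margins $\varepsilon_n$ are wide enough that almost all guesses are
correct, yet every density-$1$ set of guesses includes arbitrarily
sharp ones.

\medskip

\emph{Both sets have density $1$.} Fix $k$. If $n$ is large enough and
$2^k \nmid n$, then $|q_n-\alpha|<2^{-k}<\varepsilon_n$, so $n \in X_0
\cap X_1$. Hence, for every $k$, the set $X_0 \cap X_1$ contains a set
of density $1-2^{-k}$.

\medskip

\emph{Neither set is generically computable.} Suppose that $\varphi$ is
a partial computable generic description of $X_0$. Then
$C=\varphi^{-1}(1)=X_0 \cap \dom\varphi$ is c.e.\ and has density $1$.
So for each $k$, it contains a positive multiple $n_k$ of $2^k$. We
have $q_{n_k} \to \alpha$ and $\varepsilon_{n_k} \to 0$, so $a_{n_k}
\to \alpha$. As $a_n<\alpha$ for all $n \in C$, it follows that
$\alpha=\sup\{a_n : n \in C\}$ is left-c.e., a contradiction. For $X_1$,
the same argument gives $\alpha=\inf\{b_n : n \in C\}$, making $\alpha$
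right-c.e.

\medskip

\emph{Any set $Y$ nonuniformly generically reducible to both $X_0$ and
$X_1$ is generically computable.} For a real $r$, let $f_r$ and $g_r$
be the partial functions with constant value $1$ and with domains
\[
\dom f_r=\{n : a_n<r\} \qquad \text{and} \qquad \dom g_r=\{n : r<b_n\}.
\]
Since $X_0$ and $X_1$ have density $1$, the functions $f_\alpha$ and
$g_\alpha$ are generic descriptions of $X_0$ and $X_1$, respectively.
So there are enumeration operators $U$ and $V$ such that $U^{f_\alpha}$
and $V^{g_\alpha}$ are generic descriptions of $Y$. Let
\[
\Psi=\bigcup_{r \in \mathbb Q} \bigl(U^{f_r} \cap V^{g_r}\bigr).
\]
For rational $r$, the graphs of $f_r$ and $g_r$ are computable
uniformly in $r$, so $\Psi$ is c.e. We claim that
\begin{equation}
\label{between}
U^{f_\alpha} \cap V^{g_\alpha} \;\subseteq\; \Psi \;\subseteq\;
U^{f_\alpha} \cup V^{g_\alpha}.
\end{equation}
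An element of $U^{f_\alpha} \cap V^{g_\alpha}$ is enumerated on the
strength of finitely many strict inequalities $a_n<\alpha$ and
$\alpha<b_m$. These remain true when $\alpha$ is replaced by a close
enough rational $r$, which proves the first inclusion. For the second,
if $r \leq \alpha$ then $f_r \subseteq f_\alpha$, so $U^{f_r} \subseteq
U^{f_\alpha}$, while if $r \geq \alpha$ then $g_r \subseteq g_\alpha$,
so $V^{g_r} \subseteq V^{g_\alpha}$.

By the second inclusion, $\Psi$ is a partial computable function that
agrees with $Y$ wherever it is defined. By the first, its domain
contains $\dom U^{f_\alpha} \cap \dom V^{g_\alpha}$, which has density
$1$. Thus $Y$ is generically computable.

\medskip

It remains to supply $\alpha$ and the $q_n$, which we do by Cantor's
diagonal method. List the c.e.\ sets of rationals effectively as
$C_0,C_1,\ldots$, and define nested closed intervals, starting with
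$I_0=[0,1]$. If $C_e$ has an element above the midpoint of $I_{2e}$,
let $I_{2e+1}$ be the left third of $I_{2e}$, and otherwise let it be
the right third. In either case, $\sup C_e \notin I_{2e+1}$. Choose a
third $I_{2e+2}$ of $I_{2e+1}$ symmetrically, so that $\inf C_e \notin
I_{2e+2}$. The common point $\alpha$ of the $I_k$ is then neither
left-c.e.\ nor right-c.e. To compute $q_n$, carry out $n$ steps of this
process using only the elements enumerated into each $C_e$ by stage
$n$, and take the midpoint of the last interval. For each $k$, the
first $k$ choices are the true ones when $n$ is large enough, and then
$q_n \in I_k$. So $q_n \to \alpha$.
\end{proof}

Like the sets built in~\cite{Hirschfeldt}, ours have density $1$ and
are $\Delta^0_2$, since they are computable from $\alpha$. Hirschfeldt
remarks that his sets are even co-d.c.e., which we do not claim for
ours.

On the other hand, our two sets have the same Turing degree, namely
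that of $\alpha$. Indeed, the argument applied to $C$ above shows that
$\alpha=\sup\{a_n : n \in X_0\}$. Also, $X_0$ is coinfinite, and
$\alpha \leq a_n \leq q_n$ for $n \notin X_0$, so $\alpha=\inf\{a_n : n
\notin X_0\}$. Hence $X_0$ computes $\alpha$, and by symmetry so does
$X_1$. For this pair, then, the set required by Theorem~\ref{igthm} can
be taken to be $X_0$ itself. The two theorems are compatible because a
generic description may withhold all negative information: $f_\alpha$
supplies only lower bounds for $\alpha$, and $g_\alpha$ only upper
bounds.

Finally, the proof applies to every $\Delta^0_2$ real that is neither
left-c.e.\ nor right-c.e. Since left-c.e.\ and right-c.e.\ reals have
c.e.\ degree, each $\Delta^0_2$ Turing degree that is not c.e.\
contains two density-$1$ sets whose generic degrees form a minimal
pair.

\end{document}
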